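\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\mathsf{AD}}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\zc}{\mathsf{ZC}}
\newcommand{\dc}{\mathsf{DC}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\TD}{\mathsf{TD}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\dist}{\operatorname{dist}}

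\begin{document}

\title{Uniformly Perfect Sets and the Determinacy of Winning Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Applications of Schmidt's game and of McMullen's games concern winning sets, a notion in which the parameters of the game are quantified away. We show that determinacy for this notion has large cardinal strength. So does a consequence of it which mentions no games: a given subset of $\R^d$, or its complement, contains a uniformly perfect set. For Borel sets this statement is true but cannot be proved in Zermelo set theory with choice. For analytic sets it is equivalent to the existence of $a^\sharp$ for every real $a$. For arbitrary sets it follows from $\ad$ and implies Turing determinacy, so by a theorem of Woodin it is equivalent to $\ad$ in $L(\R)$. The reason is that every uniformly perfect set contains points of all sufficiently large Turing degrees. The result is sharp: the analytic case becomes provable in $\zf+\dc$ if uniform perfectness is relaxed by any unbounded factor, or if $\R^d$ is replaced by an infinite-dimensional Banach space.
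\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Schmidt \cite{Schmidt} devised his game to show that the badly approximable numbers, although null and meager, behave like a large set. His game, McMullen's strong and absolute games \cite{McMullen}, and the hyperplane absolute game of \cite{BFKRW} are now standard tools in Diophantine approximation and dynamics. In each of them two players produce a nested sequence of balls in $\R^d$, and player II tries to steer it into a target set $T$. The rules depend on numerical parameters. Applications use the class of \emph{winning sets}, for which II can win however favorable the parameter $\beta$ is to I.

Crone, Fishman, and Jackson \cite{CFJ} asked what these games have to do with determinacy axioms. They proved that $\ad$ determines Schmidt's $(\alpha,\beta,\rho)$ game on $\R$, but not on $\R^d$ for $d\geq 3$. They asked whether the determinacy of Schmidt's game implies determinacy axioms, as it does for Banach games \cite{Freiling}, and whether $\zf+\dc$ suffices for analytic targets. They also raised these questions for McMullen's games. Their counterexample is tuned to the exact parameters, so it says nothing about the class of winning sets. Other undetermined targets have been built from the axiom of choice, using Bernstein sets \cite{FLS,AFG}; for Vitali sets see \cite{AFJLY}.

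One might expect that ``$T$ is winning or losing'' is a mild regularity property. Absolutely winning sets are closed under countable intersections, like comeager sets, and the determinacy of the Banach--Mazur game amounts only to the Baire property. Moreover, if $\beta$ is dropped from the rules of the absolute game, one obtains a form of the perfect set game \cite{CFJ2}.

We show that this expectation is wrong, for all of the games and in every dimension. The strength is already present in a purely geometric statement. A nonempty closed set $K$ is \emph{uniformly perfect} if there are $c,r_0>0$ such that for all $x\in K$ and $0<r\leq r_0$ there is $y\in K$ with $cr\leq |x-y|\leq r$. Consider the following property of a set $T\subseteq\R^d$:
\begin{equation}\label{star}
\text{$T$ or $\R^d\setminus T$ contains a uniformly perfect set.}\tag{$*$}
\end{equation}
With ``perfect'' in place of ``uniformly perfect,'' this says that $T$ is not a Bernstein set, which follows from measurability or from the Baire property. Neither helps with \eqref{star}.

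\begin{example}
The badly approximable numbers are absolutely winning \cite{McMullen}, so they meet every uniformly perfect subset of $\R$ \cite{BFKRW}. Their complement is therefore comeager and of full measure, yet contains no uniformly perfect set.
\end{example}

In \S\ref{sec:background} we define the games and state the known results that we use.

In \S\ref{sec:main} we prove the main results. Theorem~\ref{thm:cone} says that a uniformly perfect set contains points of every sufficiently large Turing degree. It follows that \eqref{star} implies Turing determinacy, and this gives Theorem~\ref{thm:main}:
\begin{itemize}
\item \eqref{star} holds for all Borel sets, but this is unprovable without the axiom of replacement;
\item \eqref{star} holds for all analytic sets if and only if every real has a sharp;
\item \eqref{star} holds for all sets in $L(\R)$ if and only if $L(\R)\models\ad$.
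\end{itemize}
The last item uses a theorem of Woodin. The same three statements hold with \eqref{star} replaced by ``$T$ is winning or losing,'' for each of the games. In particular, the question of \cite{CFJ} about analytic targets has a negative answer. For arbitrary sets we obtain Turing determinacy and equiconsistency with $\ad$, but we do not obtain $\ad$ itself.

Our results also bear on a known method. Badziahin, Harrap, Nesharim, and Simmons \cite{BHNS} used Borel determinacy to characterize the absolutely winning Borel sets as those meeting every set in a suitable family of fractals. A hyperplane version was used by Beresnevich, Nesharim, and Yang \cite{BNY}. The truth of \eqref{star} for Borel sets follows from such criteria, or directly from Borel determinacy. What is new here is the reverse direction: no general criterion of this kind can be proved in Zermelo set theory, or extended to analytic sets in $\zfc$.

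In \S\ref{sec:further} we extend the result to doubling metric spaces, and show that both uniformity and finite dimension are essential. We close in \S\ref{sec:questions} with some questions.

\section{Background}\label{sec:background}

We work in $\zf+\dc$. We write $\zc$ for Zermelo set theory with choice. Unprovability statements assume the consistency of $\zf$. Balls are closed and have positive radius, and $|\cdot|$ is the Euclidean norm.

\subsection{Games}
Fix $d\geq1$ and a target $T\subseteq\R^d$. In each game below, I starts with an arbitrary ball, and II wins if the intersection of I's balls meets $T$.

In \emph{Schmidt's $(\alpha,\beta)$ game}, where $\alpha,\beta\in(0,1)$, the players alternately choose balls, each inside the one before. Each move of II multiplies the radius by $\alpha$, and each later move of I multiplies it by $\beta$. The $(\alpha,\beta,\rho)$ game also prescribes the first radius. In the \emph{strong $(\alpha,\beta)$ game} the factors need only be at least $\alpha$ and at least $\beta$. For Schmidt's game and for the strong game, we call $T$
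\begin{itemize}
\item \emph{winning} if there is $\alpha$ such that for all $\beta$, II has a winning strategy;
\item \emph{losing} if for all $\alpha$ there is $\beta$ such that I has a winning strategy.
\end{itemize}

Let $0\leq k<d$ and $0<\beta<1/3$. In the \emph{$k$-dimensional $\beta$-absolute game}, II answers a ball $B$ of radius $\rho$ by deleting the closed $\epsilon$-neighborhood of an affine $k$-plane, where $0<\epsilon\leq\beta\rho$. Then I chooses a ball of radius at least $\beta\rho$ in what remains of $B$. The case $k=0$ is McMullen's absolute game, and $k=d-1$ is the hyperplane absolute game. Here $T$ is \emph{winning} if II has a winning strategy for all $\beta$, and \emph{losing} if I has one for some $\beta$.

We say that II \emph{shrinks} if she deletes the $\beta\rho$-neighborhood of a $k$-plane through the center of $B$. The next ball then omits that center, so its radius is less than $\rho/2$.

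From now on, $G$ stands for any one of these families: Schmidt's game, the strong game, or the $k$-dimensional absolute game for some $k<d$.

\subsection{Determinacy and pointclasses}
A \emph{pointclass} $\bG$ will be a collection of subsets of Polish spaces closed under Borel preimages. The \emph{cone} above $z_0\in2^\omega$ is $\{z: z\geq_T z_0\}$. We compare four statements.
\begin{itemize}
\item $\Det(\bG)$: every game on $\omega$ with payoff in $\bG$ is determined.
\item $\Dec^G_d(\bG)$: every $T\subseteq\R^d$ in $\bG$ is winning or losing for $G$.
\item $\UP_d(\bG)$: every $T\subseteq\R^d$ in $\bG$ satisfies \eqref{star}.
\item $\TD(\bG)$: every Turing invariant $A\subseteq 2^\omega$ in $\bG$ contains or is disjoint from a cone.
\end{itemize}
As usual, $\Det(\bG)$ also covers games with countably many moves in which every legal position has a legal continuation and the payoff of one of the players is in $\bG$.

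\begin{theorem}[Martin, Friedman, Harrington]\label{thm:known}\
\begin{enumerate}
\item $\Det(\mathrm{Borel})$ holds \cite{Martin75}, but $\zc$ does not prove $\TD(\mathrm{Borel})$ \cite{Friedman}.
\item $\Det(\bS^1_1)$, $\TD(\bS^1_1)$, and ``$a^\sharp$ exists for every real $a$'' are equivalent \cite{Martin70,Harrington}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Woodin]\label{thm:woodin}
If $L(\R)$ satisfies $\dc$ and Turing determinacy for all sets, then $L(\R)\models\ad$.
\end{theorem}

Theorem~\ref{thm:woodin} is unpublished work of Woodin, reported in \cite{Larson,PengYu}. We use it only in parts (3) and (4) of Theorem~\ref{thm:main}.

For $x\in\R^d$, let $\hat x\in2^\omega$ code the set of pairs $(i,q)$ with $q\in\Q$ and $q<x_i$. The map $x\mapsto\hat x$ is Borel. An oracle computes $\hat x$ if and only if it computes a sequence of rational points $p_n$ with $|p_n-x|\leq2^{-n}$. (The rational coordinates of $x$, if any, are finitely many constants.) The \emph{Turing degree of $x$} is that of $\hat x$.

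\section{Main Results}\label{sec:main}

We want to encode a prescribed real in a point of a uniformly perfect set $K$, so that it can be recovered without knowing $K$. At each scale $K$ may offer only two choices, and we have no control over which two. This is enough to avoid one prescribed symbol from a fixed finite alphabet. The first lemma says that avoiding symbols suffices to transmit a real. It is a form of a classical argument, found in frequency computation \cite{Trakhtenbrot} and in zero-error list decoding \cite{Elias}; compare also \cite{Jockusch}.

\begin{lemma}\label{lem:avoid}
Let $2\leq b<\omega$ and $z\in2^\omega$. There is $f\in b^\omega$ with $f\leq_T z$ such that $z\leq_T g$ for every $g\in b^\omega$ satisfying $g(n)\neq f(n)$ for all $n$.
\end{lemma}

\begin{proof}
Let $(s^n_0,\dots,s^n_{b-1})$, $n<\omega$, be a computable list of all $b$-tuples of distinct binary strings of a common length. At most one entry of each tuple is an initial segment of $z$. Put $f(n)=i$ if $s^n_i\subseteq z$, and $f(n)=0$ if there is no such $i$.

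Suppose $g(n)\neq f(n)$ for all $n$, and consider the $\Pi^0_1(g)$ class
\[
P=\{w\in2^\omega:\ \forall n\ \ s^n_{g(n)}\not\subseteq w\}.
\]
Then $z\in P$, since $s^n_{g(n)}\subseteq z$ would give $f(n)=g(n)$. Also, $P$ has fewer than $b$ elements. Indeed, $b$ distinct elements of $P$ would have distinct initial segments of some common length. These would form the $n$th tuple for some $n$, and the element extending $s^n_{g(n)}$ would not be in $P$. So $z$ is an isolated point of a $\Pi^0_1(g)$ subset of $2^\omega$, and hence $z\leq_T g$.
\end{proof}

\begin{theorem}\label{thm:cone}
Let $K\subseteq\R^d$ be uniformly perfect. There is $z_0\in2^\omega$ such that for every $z\geq_T z_0$ there is $x\in K$ with $\hat x\equiv_T z$.
\end{theorem}

\begin{proof}
We use the maximum norm $\|\cdot\|$, for which $K$ is also uniformly perfect. Let $c\in(0,1)$ and a rational $r_0>0$ witness this. Fix an integer $m\geq12/c$ and put $r_n=r_0m^{-n}$.

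Choose points $x_s\in K$, for $s\in2^{<\omega}$, such that
\begin{equation}\label{eq:points}
x_{s0}=x_s,\qquad cr_n\leq\|x_{s1}-x_s\|\leq r_n\qquad(n=|s|).
\end{equation}
Choose $q_s\in\Q^d$ with $\|q_s-x_s\|\leq r_{|s|}$, and let $z_0$ code the map $s\mapsto q_s$. For $y\in2^\omega$ the limit $x_y=\lim_n x_{y\res n}$ lies in $K$, and $\|x_y-x_{y\res n}\|\leq\sum_{j\geq n}r_j\leq2r_n$. Therefore
\begin{equation}\label{eq:approx}
\|x_y-q_{y\res n}\|\leq3r_n,
\end{equation}
and so $\hat x_y\leq_T y\oplus z_0$.

Our alphabet is the finite set $C=(\Z/2m\Z)^d$. For $p\in\Q^d$ let
\[
\chi_n(p)=\bigl(\lfloor p_i/r_{n+1}\rfloor \bmod 2m\bigr)_{i<d}\in C.
\]
For $t\in2^{n+1}$ let $N(t)=\{\chi_n(q_t)+v: v\in\{-4,\dots,4\}^d\}\subseteq C$.

We claim that $N(s0)\cap N(s1)=\emptyset$ for every $s\in 2^n$. By \eqref{eq:points},
\[
10\leq cm-2\leq\frac{\|q_{s0}-q_{s1}\|}{r_{n+1}}\leq m+2.
\]
In a coordinate where the norm is attained, the two integer parts therefore differ by an integer $D$ with $10\leq D\leq m+2$. Since $m\geq12$, we have $8<D<2m-8$. So $D$ is not congruent modulo $2m$ to any integer of absolute value at most $8$. This proves the claim.

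Now let $z\geq_T z_0$. Identify $C$ with $b=(2m)^d$, and let $f\leq_T z$ be given by Lemma~\ref{lem:avoid}. Define $y\in2^\omega$ recursively: $y(n)$ is the least $i\in\{0,1\}$ such that $f(n)\notin N((y\res n)i)$. Such an $i$ exists by the claim. Put $x=x_y$. Since $y\leq_T f\oplus z_0$, we have $\hat x\leq_T z$.

Conversely, from $\hat x$ compute rational points $p_n$ with $\|p_n-x\|\leq r_{n+1}$, and put $g(n)=\chi_n(p_n)$. This uses only $x$ and the constants $m$ and $r_0$, so $g\leq_T\hat x$. By \eqref{eq:approx}, $\|p_n-q_{y\res(n+1)}\|\leq4r_{n+1}$, so $g(n)\in N(y\res(n+1))$. Hence $g(n)\neq f(n)$ for all $n$, and $z\leq_T g\leq_T\hat x$.
\end{proof}

\begin{remark}\label{rem:bilip}
If $y$ and $y'$ first differ at $n$, then $\frac{2c}{3}r_n\leq\|x_y-x_{y'}\|\leq4r_n$. So every uniformly perfect set contains a bi-Lipschitz copy of a self-similar Cantor set. Such a copy is Ahlfors regular, and Ahlfors regular sets of positive dimension are uniformly perfect. Thus \eqref{star} is unchanged if we ask for either of these kinds of set instead.
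\end{remark}

We next show that winning strategies produce uniformly perfect sets.

\begin{lemma}\label{lem:strategies}
If $T$ is winning for $G$, then $T$ contains a uniformly perfect set. If $T$ is losing for $G$, then $\R^d\setminus T$ contains one. Moreover, if $\alpha,\beta<1/2$ and Schmidt's $(\alpha,\beta)$ or $(\alpha,\beta,\rho)$ game with target $T$ is determined, then $T$ satisfies \eqref{star}.
\end{lemma}

\begin{proof}
Call a family of balls $B_s$ of radii $\rho_s$, for $s\in2^{<\omega}$, a \emph{scheme} if for some $c>0$ and all $s$ and $i$,
\[
B_{si}\subseteq B_s,\qquad c\rho_s\leq\rho_{si}\leq\rho_s/2,\qquad\dist(B_{s0},B_{s1})\geq c\rho_s.
\]
The compact set $K=\bigcap_n\bigcup_{|s|=n}B_s$ is then uniformly perfect. To see this, let $x\in K$ and $0<r\leq\rho_\emptyset$. Let $s$ be shortest with $x\in B_s$ and $2\rho_s\leq r$. Then $s\neq\emptyset$, so $\rho_s>cr/2$. One of $B_{s0}$, $B_{s1}$ omits $x$, and any point $x'$ of $K$ in that ball satisfies $c^2r/2\leq|x-x'|\leq r$.

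It now suffices to build, from a winning strategy, a scheme each of whose branches comes from a run following the strategy. In each case we describe how to pass from a position ending in a ball $B_s=B(x,\rho)$ to two positions ending in $B_{s0}$ and $B_{s1}$.

\emph{Schmidt's game and the strong game.} Suppose that one player has a winning strategy and that the opponent's parameter is $\gamma<1/2$. If $T$ is winning or losing, we can arrange this with $\gamma=1/4$. The $B_s$ will be balls played by the winner. The opponent has two legal moves of radius $\gamma\rho$, tangent to $B_s$ at antipodal points, and they are at distance $(2-4\gamma)\rho$. Let $B_{s0}$ and $B_{s1}$ be the winner's replies. Their radii lie between $\alpha\beta\rho$ and $\gamma\rho$. This also proves the last assertion of the lemma.

\emph{The absolute game, $T$ winning.} Use II's strategy for $\beta=1/8$. Suppose it answers $B_s$ by deleting a neighborhood of $L$. Choose a unit vector $u$ with $\dist(x+tu,L)\geq t$ for all $t\geq0$. The balls of radius $\beta\rho$ centered at $x+3\beta\rho u$ and $x+6\beta\rho u$ are legal moves for I, and they are at distance $\beta\rho$. Take these as $B_{s0}$ and $B_{s1}$.

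\emph{The absolute game, $T$ losing.} Use a winning strategy of I for some $\beta$. Starting from $B_s$, let II shrink until I first plays a ball of radius at most $\beta\rho/4$, and call this ball $B_{s0}$. Starting again from $B_s$, let II first delete the $\beta\rho$-neighborhood of a $k$-plane through the center of $B_{s0}$. Then let her shrink until I first plays a ball of radius at most $\beta\rho/4$, and call it $B_{s1}$. Both radii are at least $\beta^2\rho/4$, and the two balls are at distance at least $3\beta\rho/4$.
\end{proof}

For the upper bound we replace the real games by integer games, at a small cost in the parameters. For Schmidt's game, this idea appears in \cite[\S4]{CFJ}.

\begin{lemma}\label{lem:discrete}
$\Det(\bG)$ implies $\Dec^G_d(\bG)$.
\end{lemma}

\begin{proof}
Let $T\in\bG$. Each auxiliary game below has countably many moves, and every legal position has a legal continuation. Its outcome is a point which depends continuously on the run, and II wins if this point is in $T$. So each auxiliary game is determined. Rational approximations are always chosen first in a fixed enumeration.

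\emph{Schmidt's game and the strong game.} For $p,q\in(0,1/4)$ define a game $H(p,q)$. The players choose nested balls with rational centers, and the first radius is rational. In the Schmidt case, II multiplies the radius by $p$ and I by $q$. In the strong case, all radii are rational, II multiplies the radius by a factor in $[p,1/2]$, and I by a factor in $[q,1/2]$. We claim:
\begin{enumerate}
\item[(a)] if II wins $H(p,q)$, she wins the $(p/4,4q)$ game;
\item[(b)] if I wins $H(p,q)$, he wins the $(4p,q/4)$ game.
\end{enumerate}

In the strong case, the winner replaces each ball of the opponent by a rational ball inside it, with between a quarter and a half of its radius. The winner gives that ball to the strategy for $H(p,q)$ and plays the answer. This is legal in both games.

Now consider the Schmidt case. For (a), suppose I begins with radius $\rho$, and let II fix a rational $\tilde\rho\in[\rho/4,\rho/2]$. She replaces I's ball of radius $\rho(pq)^n$ by a ball inside it with rational center and radius $\tilde\rho(pq)^n$. Her strategy answers with a ball of radius $p\tilde\rho(pq)^n\geq(p/4)\rho(pq)^n$, and she plays the concentric ball of the required radius. For (b), I always plays the ball concentric with the one his strategy gives, with half the radius. He replaces each ball of II by a ball inside it with rational center and half the radius.

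In all cases the real and auxiliary runs have the same outcome, which proves the claim. If $T$ is not losing, there is $\alpha$ such that I wins no $(\alpha,\beta)$ game. Put $p=\alpha/4$. By (b), II wins $H(p,q)$ for every $q\in(0,1/4)$. By (a), she wins the $(\alpha/16,\beta)$ game for every $\beta$. So $T$ is winning.

\emph{The absolute game.} For $\delta\in(0,1)$ put $\lambda=\delta/16$, and define a game $H(\delta)$. Player I starts with $x_0\in\Q^d$ and a rational $r_0>0$. Put $r_n=\lambda^nr_0$. In round $n$, II plays a $k$-plane $L_n$ spanned by rational points, and I plays $x_{n+1}\in\Q^d$ with
\[
|x_{n+1}-x_n|\leq2r_n,\qquad\dist(x_{n+1},L_n)\geq\delta r_n.
\]
The outcome is $\lim x_n$.

Suppose I wins some $H(\delta)$. He then wins the $\lambda$-absolute game by playing the nested balls $B(x_n,4r_n)$. When II deletes a neighborhood of $L$, its width is at most $4\lambda r_n=\delta r_n/4$. He gives his strategy a rational plane $L_n$ such that the distances to $L$ and to $L_n$ differ by less than $\delta r_n/4$ on the current ball. His next ball has radius $\delta r_n/4$, and its center is more than $3\delta r_n/4$ from $L$, so it is legal. Thus $T$ is losing.

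Otherwise II wins every $H(\delta)$. Given $\beta$, she uses $\delta=\beta^2$, so that $\lambda<\beta$. If I's first ball has radius $\rho$, she picks a rational $r_0$ with $\beta r_0<\rho\leq r_0$. Let $D_n$ be the first ball of I with radius at most $r_n$. Its radius exceeds $\beta r_n>r_{n+1}$, so $D_{n+1}$ comes strictly later. When $D_n$ appears, II gives her strategy a rational point $x_n\in D_n$, receives $L_n$, and deletes the $\beta^2r_n$-neighborhood of $L_n$. At all other turns she shrinks, so every $D_n$ does appear. The points $x_n$ are legal moves in $H(\delta)$, and they converge to the outcome of the real game. Thus $T$ is winning.
\end{proof}

\begin{theorem}\label{thm:chain}
For every pointclass $\bG$, every $d\geq1$, and every $G$,
\[
\Det(\bG)\ \Longrightarrow\ \Dec^G_d(\bG)\ \Longrightarrow\ \UP_d(\bG)\ \Longrightarrow\ \TD(\bG).
\]
The last two implications are also provable in $\zc$.
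\end{theorem}

\begin{proof}
The first two implications are Lemmas~\ref{lem:discrete} and~\ref{lem:strategies}. For the third, let $A\in\bG$ be Turing invariant. The set $T=\{x\in\R^d:\hat x\in A\}$ is in $\bG$. If $T$ contains a uniformly perfect set, then by Theorem~\ref{thm:cone} and invariance, $A$ contains a cone. If $\R^d\setminus T$ contains one, the same applies to the complement of $A$. The proofs of Lemma~\ref{lem:avoid}, Theorem~\ref{thm:cone}, and Lemma~\ref{lem:strategies} use only reals, functions on reals, and recursions of length $\omega$, so they go through in $\zc$.
\end{proof}

\begin{theorem}\label{thm:main}
Fix $d\geq1$, and let $\mathsf S(\bG)$ be either $\UP_d(\bG)$ or $\Dec_d^G(\bG)$ for any one $G$.
\begin{enumerate}
\item $\mathsf S(\mathrm{Borel})$ is true, but is not provable in $\zc$.
\item $\mathsf S(\bS^1_1)$ holds if and only if $a^\sharp$ exists for every real $a$.
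\item $\mathsf S$ holds for all sets in $L(\R)$ if and only if $L(\R)\models\ad$.
\item $\mathsf S$ for all sets follows from $\ad$, and implies Turing determinacy and $L(\R)\models\ad$. Over $\zf+\dc$, it is equiconsistent with $\ad$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:chain}, $\mathsf S(\bG)$ lies between $\Det(\bG)$ and $\TD(\bG)$. So (1) and (2) follow from Theorem~\ref{thm:known}. Strategies in integer games and bases of cones are reals, so $\Det$ and $\TD$ for the sets in $L(\R)$ are absolute between $V$ and $L(\R)$. Also $L(\R)$ inherits $\dc$. Hence (3) and (4) follow from Theorem~\ref{thm:woodin}.
\end{proof}

The first corollary answers the question of \cite[\S5]{CFJ} on analytic targets.

\begin{corollary}
Let $d\geq1$ and $\alpha,\beta<1/2$. If Schmidt's $(\alpha,\beta)$ game on $\R^d$, or the $(\alpha,\beta,\rho)$ game for some $\rho$, is determined for all analytic targets, then every real has a sharp. In particular, $\zfc$ does not prove this determinacy.
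\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:strategies} and Theorem~\ref{thm:main}(2). The conclusion fails in $L$.
\end{proof}

The next corollary applies to the criteria of \cite{BHNS,BNY}, since diffuse closed sets and supports of Ahlfors regular measures of positive dimension are uniformly perfect. It concerns the general criteria, not their uses for particular sets of low Borel rank.

\begin{corollary}
Let $\mathcal K$ be a family of uniformly perfect subsets of $\R^d$. Suppose that every set in $\bG$ which meets all members of $\mathcal K$ is winning for $G$. Then $\TD(\bG)$ holds, and this implication is provable in $\zc$. So no such criterion for Borel sets is provable in $\zc$, and any such criterion for analytic sets implies that every real has a sharp.
\end{corollary}

\begin{proof}
If $T\in\bG$ misses a member of $\mathcal K$, its complement contains a uniformly perfect set. Otherwise $T$ is winning, and contains one by Lemma~\ref{lem:strategies}. So $\UP_d(\bG)$ holds.
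\end{proof}

Finally, on Turing invariant sets all of the notions of winning agree with Martin's cone filter.

\begin{corollary}
Suppose that membership in $T\subseteq\R^d$ depends only on the Turing degree. For each $G$, the following are equivalent:
\begin{enumerate}
\item $T$ is winning for $G$;
\item $T$ contains a uniformly perfect set;
\item $T$ contains $\{x:\hat x\geq_T z\}$ for some $z$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:strategies} gives (1)$\Rightarrow$(2), and Theorem~\ref{thm:cone} gives (2)$\Rightarrow$(3). The set in (3) is Borel, and it meets every uniformly perfect set by Theorem~\ref{thm:cone}. So it is not losing, by Lemma~\ref{lem:strategies}, and it is winning by Theorem~\ref{thm:main}(1).
\end{proof}

\section{Further Results regarding uniformly perfect sets}\label{sec:further}

The proof of Theorem~\ref{thm:cone} uses one finite alphabet at all scales. We now show that this is exactly where the strength comes from. Uniformly perfect subsets of a metric space $X$ are defined as before. Write $\UP_X(\bG)$ for the analogue of $\UP_d(\bG)$. Recall that $X$ is \emph{doubling} if, for some $M$, every ball is covered by $M$ balls of half its radius.

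\begin{theorem}
Let $(X,\varrho)$ be complete, doubling, and uniformly perfect. Then $\Det(\bG)\Rightarrow\UP_X(\bG)\Rightarrow\TD(\bG)$. In particular, $\UP_X(\bS^1_1)$ holds if and only if every real has a sharp.
\end{theorem}

\begin{proof}
The construction \eqref{eq:points} and the estimate in Remark~\ref{rem:bilip} work in any complete uniformly perfect space. Given $T\subseteq X$ in $\bG$, let the players alternately choose the digits of $y$, with II winning if $x_y\in T$. The runs following a winning strategy form a tree which splits at every second level. Its image is a uniformly perfect subset of $T$ or of $X\setminus T$.

For the second implication we use Assouad's theorem \cite{Assouad}: the space $(X,\varrho^{1/2})$ has a bi-Lipschitz embedding $\iota$ into some $\R^N$. This map carries uniformly perfect sets to uniformly perfect sets. Given a Turing invariant $A\in\bG$, apply $\UP_X(\bG)$ to the set of $x$ with $\widehat{\iota(x)}\in A$, and use Theorem~\ref{thm:cone}.
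\end{proof}

If the alphabet may grow, however slowly, the standard technique of unfolding \cite[\S21]{Kechris} applies and large cardinals are no longer needed. Call a tree \emph{binary} if it is nonempty and each of its nodes has exactly two immediate successors. We write $[U]$ for the set of branches of a tree $U$.

\begin{lemma}\label{lem:unfold}
Let $3\leq b_0\leq b_1\leq\dots\leq\omega$ with $\sup_nb_n=\omega$. If $E\subseteq\prod_nb_n$ is analytic, then $E$ or its complement contains $[U]$ for some binary tree $U$.
\end{lemma}

\begin{proof}
Write $E=\{x:\exists w\in\omega^\omega\ (x,w)\in F\}$ with $F$ closed. Consider the following game. In round $n$, II names a digit less than $b_n$. Then I plays a different digit $x(n)<b_n$, and either passes or appends one integer to a sequence $w$, which is initially empty. Player I wins if $w$ is infinite and $(x,w)\in F$. This is a $G_\delta$ condition, so the game is determined.

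Suppose I has a winning strategy. At any position, let II name $0$, and let $i$ be the reply. If II names $i$ instead, the reply is a different digit. Repeating this yields a binary tree $U$ with $[U]\subseteq E$.

Suppose II has a winning strategy $\tau$. List $\omega^{<\omega}$ as $u_0=\emptyset,u_1,u_2,\dots$, with each sequence after its proper initial segments. Choose $t_1<t_2<\cdots$ with $b_{t_j}\geq j+3$. For each $w\in\omega^\omega$, let I reveal $w$ on the following schedule: whenever $j\geq1$ and $u_j\subseteq w$, he appends the last entry of $u_j$ in round $t_j$.

Let $J$ be the largest $j$ with $t_j<n$, or $0$ if there is none. Then $b_n\geq J+3$. Before round $n$, the revealed part of $w$ is $u_j$ for some $j\leq J$, and $j$ determines the rounds in which it was revealed. So for fixed $x\res n$, as $w$ varies, $\tau$ names at most $J+1$ digits in round $n$. At least two digits remain. Define $U$ recursively by taking the two least remaining digits at each node.

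For every $x\in[U]$ and every $w$, the resulting run is legal and follows $\tau$. Hence $(x,w)\notin F$, and so $[U]\cap E=\emptyset$.
\end{proof}

Given $\varphi\colon(0,1]\to(0,1]$, call a nonempty closed set $K$ \emph{$\varphi$-perfect} if there is $r_0\in(0,1]$ such that for all $x\in K$ and $0<r\leq r_0$ there is $y\in K$ with $\varphi(r)r\leq|x-y|\leq r$. Uniform perfectness is the case of constant $\varphi$.

\begin{theorem}\label{thm:sharp}
The following are provable in $\zf+\dc$.
\begin{enumerate}
\item If $\varphi(r)\to0$ as $r\to0$, then every analytic subset of $\R^d$, or its complement, contains a $\varphi$-perfect set.
\item $\UP_X(\bS^1_1)$ holds for every infinite-dimensional separable Banach space $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By restricting to a line, we may assume $d=1$. Choose finite $b_n\geq3$, nondecreasing and unbounded, such that $4b_n^2\varphi(r)\leq1$ for all large $n$ and all $r\leq2^{1-n}$. Put $\ell_0=1$ and $\ell_{n+1}=\ell_n/(2b_n)$, and define
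\[
e\colon\prod_nb_n\to\R,\qquad e(x)=\sum_n2x(n)\ell_{n+1}.
\]
Since $2(b_j-1)\ell_{j+1}\leq\ell_j-\ell_{j+1}$, the terms with index at least $n$ sum to at most $\ell_n$. So if $x$ and $y$ first differ at $n$, then $\ell_{n+1}\leq|e(x)-e(y)|\leq\ell_n$.

Apply Lemma~\ref{lem:unfold} to the preimage of the given set, obtaining $U$. Let $x\in[U]$ and $\ell_n\leq r<\ell_{n-1}$, with $n$ large. Then $r\leq 2^{1-n}$. Some $y\in[U]$ first differs from $x$ at $n$, and
\[
\varphi(r)r\leq\frac{r}{4b_n^2}\leq\ell_{n+1}\leq|e(x)-e(y)|\leq r.
\]
So the image of $[U]$ is a compact $\varphi$-perfect set, as required.

(2) By Riesz's lemma there are unit vectors $v_0,v_1,\ldots\in X$ at pairwise distance at least $1/2$. Define $e\colon\omega^\omega\to X$ by $e(x)=\sum_n8^{-n}v_{x(n)}$. If $x$ and $y$ first differ at $n$, then
\[
\tfrac{3}{14}\,8^{-n}\leq\|e(x)-e(y)\|\leq\tfrac{16}{7}\,8^{-n}.
\]
So $e$ maps the branches of any binary tree onto a compact uniformly perfect set. Now apply Lemma~\ref{lem:unfold} with $b_n=\omega$.
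\end{proof}

\section{Questions}\label{sec:questions}

The coding in Lemma~\ref{lem:avoid} determines a real only up to a finite list. Some such ambiguity is unavoidable. Any two absolutely winning sets intersect, so II cannot force each of two incompatible messages. Turing invariance absorbs the ambiguity, but an arbitrary payoff set need not. This is why our argument stops at Turing determinacy.

\begin{question}
If every set of reals satisfies \eqref{star}, must $\ad$ hold? Does $\ad$ follow if every set is winning or losing for the absolute game?
\end{question}

Friedman's theorem has level-by-level versions, which suggests a finer analysis of Theorem~\ref{thm:main}(1).

\begin{question}
What is the first level of the Borel hierarchy at which \eqref{star} is not provable in second-order arithmetic?
\end{question}

The proof of Theorem~\ref{thm:cone} uses a splitting at every scale, whereas Theorem~\ref{thm:sharp} allows the proportion of splitting scales to tend to zero.

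\begin{question}
Suppose that we only require, of some fixed $c>0$, that each point of $K$ see a splitting at a set of scales $c^n$ of positive lower density, with no uniformity in the point. Is the resulting form of \eqref{star} for co-analytic partitions into countably many pieces provable in $\zfc$, or does it have any large cardinal strength?
\end{question}

\end{document}
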